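# Limiting geometry solutions for electromagnetic scattering by planar screens

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study electromagnetic scattering by perfectly conducting screens of zero thickness lying in a bounded convex part of a plane. Earlier homogenisation results for such screens concern particular families of patterns. Here the sequence of screens is arbitrary, and we determine all possible limits, at all Laplace frequencies simultaneously. A response is a limit of polygonal screens if and only if it satisfies an explicit family of weighted power inequalities. It follows that every local passive reciprocal impedance sheet is a limit, and that a subspace formulation on a fractal screen is a limit exactly when the subspace is local. At finitely many real frequencies, arbitrarily small screens approximate any unitary reciprocal scattering matrices with the symmetry of a flat scatterer. However, passivity, reciprocity and causality do not suffice for broadband realisation: a sheet carrying isotropic compression waves is a limit if and only if their speed is at most $1/\sqrt2$ times that of light. The main tool is a theorem which separates the supports of currents from those of electric fields, at a cost controlled by the flat norm of their product.

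## 1. Introduction

We study the scattering of solutions of Maxwell's equations
$$\operatorname{curl}E=-\kappa H,\qquad \operatorname{curl}H=\kappa E \tag{1.1}$$
by flat perfect conductors. The speed of light is $1$ and the time dependence is $e^{\kappa t}$. Thus $\kappa=-ik$ gives time-harmonic waves of wavenumber $k>0$, while the half-plane $\mathbb C_+:=\{\operatorname{Re}\kappa>0\}$ describes transient scattering through the Laplace transform. The screen $\Gamma$ lies in a fixed bounded convex open subset $\Omega$ of the plane $\{x_3=0\}$. An incident field with tangential trace $g$ induces a current $j$ on $\Gamma$, such that the total tangential electric field $e$ vanishes on $\Gamma$. We call the map $(\kappa,g)\mapsto j$ the *response* of the screen.

For Lipschitz screens this problem is well understood [5]. For irregular screens Chandler-Wilde and Hewett [11] showed, in acoustics, that there can be infinitely many well-posed formulations. They proposed to accept as physical the *limiting geometry solutions*, which are limits of solutions for regular screens. They analysed monotone sequences of screens and asked what meaning the remaining formulations have. A principal motivation was the wideband behaviour of fractal antennas, which is an electromagnetic problem.

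Behind these questions lies a more general one: *which responses can be produced, to arbitrary accuracy, by a single flat layer of perfect conductor?* We answer it, and show that:

1. a response is a limit of responses of polygonal screens if and only if it satisfies the inequalities (3.2), whose test functions are matrix weights compatible with energy flow along transmission lines (Theorem 5.5);
2. at finitely many real frequencies the only constraints are unitarity, reciprocity and mirror symmetry, however small $\Omega$ is (Theorem 6.1);
3. the electromagnetic analogue of a subspace formulation from [11] is a limit if and only if the subspace is invariant under smooth cut-offs (Theorem 7.1);
4. every local passive reciprocal sheet is a limit (Example 7.2), but some passive, reciprocal, relativistically causal sheets are not, because of a sharp speed limit $1/\sqrt2$ (Theorem 7.3).

The acoustic theory of [11] has been developed much further; see, e.g., [7, 10, 12]. For sound-soft obstacles, arbitrary sequences are covered by the theorem of Dal Maso and Mosco [13]: each limit is described by a non-negative measure, which acts locally and is independent of frequency. Camar-Eddine and Seppecher determined the closures of three-dimensional conductivity and elasticity functionals [8, 9]. Those results are the closest in aim to ours.

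For Maxwell's equations, averaged boundary conditions for wire meshes go back to Kontorovich [16]. Delourme and Hewett [14] and Schweizer and Wiedemann [23] treat thin periodic conductors rigorously, obtaining transparent, reflecting and polarising interfaces. Milton [18] and Milton and Seppecher [19, 20] study realisability for three-dimensional metamaterials and for idealised electromagnetic circuits. Sheet models are usually constrained by passivity, reciprocity and causality [15], and local power balance has been used to bound the performance of designs [17].

Our problem differs from these in three ways. Firstly, there is no maximum principle, so the capacity methods of [13] are unavailable. Secondly, we have one material and one layer, so conductors cannot pass over one another. Thirdly, a single sequence of screens must work at all frequencies.

The proof rests on Theorem 4.5, which removes crossings between currents and fields in cancelling pairs, as in the Whitney trick. We adapt the minimal connections of Brezis, Coron and Lieb [4] and the dipole removal of Bethuel [2], developed for $H^{1/2}$ maps into the circle in [3, 22]. The additional point here is that a line is negligible both for currents and for fields, so a cancellation can be routed through the rest of the pattern. We also use compensated compactness [24], and a cone separation argument of a kind familiar from Pick interpolation [1]. The screens we construct have features on many scales, and we do not estimate the smallest.

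Notation is fixed in §2. In §3 we formulate the problem and derive the inequalities. The separation theorem is proved in §4 and the closure theorem in §5. Real frequencies are treated in §6, and examples in §7.

## 2. Preliminaries

We identify the plane of the screen with $\mathbb R^2$. We write $\mathscr D(O):=C_0^\infty(O)$, $\langle\xi\rangle:=(1+|\xi|^2)^{1/2}$, $B_r:=\{|x|<r\}$ and $\nabla^\perp\psi:=(\partial_2\psi,-\partial_1\psi)$. The Fourier transform is unitary. Spaces are real, except that we complexify them when $\kappa$ is complex. The pairing $\langle\cdot,\cdot\rangle$ is always bilinear.

### 2.1. Function spaces and the power density

Currents and tangential electric fields belong, respectively, to
$$X:=\{j\in H^{-1/2}(\mathbb R^2)^2:\operatorname{div}j\in H^{-1/2}\},\qquad Y:=\{e\in H^{-1/2}(\mathbb R^2)^2:\operatorname{curl}e\in H^{-1/2}\}.$$
If $L$ and $T$ denote components parallel and perpendicular to $\xi$, the graph norms are
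$$\|j\|_X^2=\int\langle\xi\rangle|\hat j_L|^2+\langle\xi\rangle^{-1}|\hat j_T|^2,\qquad \|e\|_Y^2=\int\langle\xi\rangle^{-1}|\hat e_L|^2+\langle\xi\rangle|\hat e_T|^2 .$$
Thus $\langle j,e\rangle=\int j\cdot e$ identifies $Y$ with $X^*$. With $|\psi|_{1/2}^2:=\int|\xi||\hat\psi|^2$,
$$\|w\|_X,\ \|w\|_Y\le\|w\|_{H^{1/2}},\qquad \|\nabla^\perp\psi\|_X=\|\nabla\psi\|_Y\le|\psi|_{1/2}.\tag{2.1}$$
For compactly supported $\psi$, Cauchy–Schwarz, the Sobolev inequality and scaling give
$$|\psi|_{1/2}^2\le\|\psi\|_{L^2}\|\nabla\psi\|_{L^2},\qquad|\psi|_{1/2}\le C\|\nabla\psi\|_{L^{4/3}},\qquad|\psi(\cdot/r)|_{1/2}=r^{1/2}|\psi|_{1/2}.\tag{2.2}$$
The space $Y$ is the tangential trace space of $H(\operatorname{curl})$ on a half-space (see, e.g., [6]). Hence multiplication by a smooth function $f$ has norm at most $C\|f\|_{W^{1,\infty}}$ on $Y$ and, by duality, on $X$.

For open $\Gamma$, let $\widetilde X(\Gamma)$ be the closure of $\mathscr D(\Gamma)^2$ in $X$. For compact $K$, let $X_K$ consist of the currents supported in $K$. A closed subspace $V\subset\widetilde X(\Omega)$ is *local* if $fV\subset V$ for all $f\in\mathscr D(\mathbb R^2)$. Both $\widetilde X(\Gamma)$ and $X_K$ are local when $\Gamma,K\subset\Omega$. A *polygonal screen* is a (possibly empty) Lipschitz open set, with closure in $\Omega$, bounded by finitely many segments.

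The *flat norm* of a distribution $P$ supported in $\overline\Omega$ is
$$\|P\|_\flat:=\sup\{|P(f)|:f\in\mathscr D(\mathbb R^2),\ |f|\le1,\ |\nabla f|\le1\}.$$
Clearly
$$\|P_0+\operatorname{div}P_1\|_\flat\le\|P_0\|_{L^1}+\|P_1\|_{L^1}.\tag{2.3}$$
Let $\mathcal F$ be the closure of $\mathscr D(\Omega)$ in this norm. For $j\in\widetilde X(\Omega)$ and $e\in Y$, the *power density* $j\cdot e$ is the distribution $f\mapsto\langle fj,e\rangle$. The multiplier bound gives
$$\|j\cdot e\|_\flat\le C\|j\|_X\|e\|_Y,\tag{2.4}$$
and so, by density, $j\cdot e\in\mathcal F$.

### 2.2. The boundary integral operator

Let $G_\kappa$ be convolution with $e^{-\kappa|x|}/(4\pi|x|)$. For $\kappa\in\mathbb C_+$ this is the Fourier multiplier $1/(2\rho_\kappa)$, where $\rho_\kappa(\xi):=(|\xi|^2+\kappa^2)^{1/2}$ has positive real part. The tangential electric field radiated by a current $j$ is $-Z_\kappa j$, where
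$$Z_\kappa j:=\kappa G_\kappa j-\kappa^{-1}\nabla G_\kappa\operatorname{div}j .$$
Given a closed subspace $V\subset\widetilde X(\Omega)$ and $g\in Y$, the electric field integral equation asks for $j\in V$ such that
$$\langle w,Z_\kappa j\rangle=\langle w,g\rangle\quad\text{for all }w\in V.\tag{2.5}$$
Equivalently, the total field $e:=g-Z_\kappa j$ annihilates $V$.

**Lemma 2.1.** *For $\kappa\in\mathbb C_+$, (2.5) has a unique solution $j=A_V(\kappa)g$. The operator $A_V(\kappa):Y\to X$ is analytic in $\kappa$, and*
$$\|A_V(\kappa)\|\le4(1+|\kappa|)^3(\operatorname{Re}\kappa)^{-2}.\tag{2.6}$$

*Proof.* The symbol of $Z_\kappa$ has eigenvalues $\rho_\kappa/(2\kappa)$ on $\hat j_L$ and $\kappa/(2\rho_\kappa)$ on $\hat j_T$. Their arguments are at most $|\arg\kappa|$ in modulus. Each factor of $\rho_\kappa^2=(|\xi|+i\kappa)(|\xi|-i\kappa)$ has modulus at least $\max(\operatorname{Re}\kappa,|\xi|-|\kappa|)$. Hence
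$$\frac{\operatorname{Re}\kappa}{2(1+|\kappa|)}\langle\xi\rangle\le|\rho_\kappa|\le(1+|\kappa|)\langle\xi\rangle .$$
So $Z_\kappa:X\to Y$ is bounded and analytic, and $\operatorname{Re}\langle\bar j,Z_\kappa j\rangle\ge\frac14(\operatorname{Re}\kappa)^2(1+|\kappa|)^{-3}\|j\|_X^2$. Apply the Lax–Milgram lemma. ∎

We write $A_\Gamma$ for $A_V$ when $V=\widetilde X(\Gamma)$.

## 3. Formulating the closure problem

**Definition 3.1.** A *response* is any map $(\kappa,g)\mapsto A(\kappa)g$ from $(0,\infty)\times Y$ to $\widetilde X(\Omega)$. Its *states* are the triples $(\kappa,j,e)$ with $j=A(\kappa)g$ and $e=g-Z_\kappa j$. It is a *limiting geometry response* if there are polygonal screens $\Gamma_n$ such that $A_{\Gamma_n}(\kappa)g\rightharpoonup A(\kappa)g$ in $X$ for all $\kappa>0$ and $g\in Y$.

The restriction to real $\kappa$ loses nothing.

**Lemma 3.2.** *Every sequence $(A_{V_n})$ has a subsequence along which $A_{V_n}(\kappa)g$ converges weakly for all $(\kappa,g)\in\mathbb C_+\times Y$. If there is weak convergence on a dense subset of $(0,\infty)\times Y$, then the whole sequence converges in this sense, and the limit is determined by its values on that subset.*

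*Proof.* By (2.6) the functions $\langle A_{V_n}(\kappa)g,g'\rangle$ are analytic and locally uniformly bounded, hence locally equicontinuous in $(\kappa,g,g')$. Use the separability of $Y$ and the theorems of Montel and Vitali. ∎

By (2.6) and Laplace inversion, this convergence implies that the currents induced by any pulse in $C_0^\infty((0,\infty);Y)$ converge weakly at every time.

**Definition 3.3.** Let $\kappa_1,\dots,\kappa_N>0$. A real matrix function $F\in\mathscr D(\mathbb R^2)^{N\times N}$ is an *admissible weight* if
$$Q_F(x;\omega,I,U):=\sum_{a,b}F_{ab}(x)\,(\kappa_bI_aI_b+\kappa_aU_aU_b)+\sum_{a,b}\big(\omega\cdot\nabla F_{ab}(x)\big)I_aU_b\ \ge0\tag{3.1}$$
for all $x\in\overline\Omega$, all unit vectors $\omega\in\mathbb R^2$, and all $I,U\in\mathbb R^N$. Triples $(\kappa_a,j_a,e_a)$, $1\le a\le N$, satisfy the *power inequalities* if
$$\sum_{a,b}\langle F_{ab}\,j_a,e_b\rangle\ge0\quad\text{for every admissible }F.\tag{3.2}$$

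One should think of $I_a$ and $U_a$ as the current and voltage on a transmission line with direction $\omega$. For $N=1$, a constant weight expresses passivity, and the weights $e^{2\kappa\phi}$ with $|\nabla\phi|\le1$ express that energy travels no faster than light. For $\kappa_1=\kappa_2$, constant antisymmetric weights express reciprocity. Since $Q_F$ is affine in $\omega$, (3.1) holds in fact for all $|\omega|\le1$.

We use Tartar's theorem [24] in the following form. Suppose that $w^n\rightharpoonup0$ in $L^2$ and that $\sum_iD_i\partial_iw^n$ is precompact in $H^{-1}_{\rm loc}$, for constant matrices $D_i$. Let $\mathcal Q$ be a quadratic form which is non-negative on $\ker\sum_i\xi_iD_i$ for every $\xi\ne0$. Then every distributional limit of $\mathcal Q(w^n)$ is non-negative.

**Proposition 3.4.** *Suppose that the spaces $V_n$ are local, $\kappa_a>0$, and $A_{V_n}(\kappa_a)g_a\rightharpoonup j_a$ for $1\le a\le N$. Put $e_a:=g_a-Z_{\kappa_a}j_a$. Then (3.2) holds.*

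*Proof.* Write $A_{V_n}(\kappa_a)g_a=j_a+u_a^n$. The corresponding total field is $e_a-Z_{\kappa_a}u_a^n$. By locality, $\langle F_{ab}(j_a+u_a^n),e_b-Z_{\kappa_b}u_b^n\rangle=0$. Since $u_a^n\rightharpoonup0$,
$$\langle F_{ab}j_a,e_b\rangle=\lim_n\langle F_{ab}u_a^n,Z_{\kappa_b}u_b^n\rangle.\tag{3.3}$$
Let $\Lambda$ be the multiplier $\langle\xi\rangle^{-1/2}$, and set $m_a^n:=\Lambda u_a^n$ and $U_a^n:=\kappa_a^{-1}\operatorname{div}m_a^n$. These tend weakly to zero in $L^2$.

By Rellich's theorem, $u_a^n$ and $\operatorname{div}u_a^n$ tend to zero in $H^{-3/2}$. The commutator of $\Lambda$ with any $f\in\mathscr D(\mathbb R^2)$ has order $-3/2$, and $2G_\kappa-\Lambda^2$ has order $-3$. Therefore $(m^n,U^n)\to0$ in $L^2_{\rm loc}(\mathbb R^2\setminus\overline\Omega)$. Using also $\operatorname{div}(fu)=f\operatorname{div}u+\nabla f\cdot u$, we obtain
$$2\sum_{a,b}\langle F_{ab}u_a^n,Z_{\kappa_b}u_b^n\rangle=\int\mathcal Q_x(m^n(x),U^n(x))\,dx+o(1),$$
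where
$$\mathcal Q_x(m,U):=\sum_{a,b}F_{ab}(x)(\kappa_bm_a\cdot m_b+\kappa_aU_aU_b)+(\nabla F_{ab}(x)\cdot m_a)U_b .$$

Along a subsequence, $(m^n,U^n)\otimes(m^n,U^n)$ converges weak-$*$ to $M\nu$, where $\nu$ is a finite positive measure on $\overline\Omega$ and $M$ is a bounded matrix function. The divergences $\operatorname{div}m_a^n$ are bounded in $L^2$. If $\xi\ne0$ and $\xi\cdot m_a=0$ for all $a$, then $m_a=I_a\omega$ for a single unit vector $\omega$. In that case $\mathcal Q_y(m,U)=Q_F(y;\omega,I,U)\ge0$ for $y\in\overline\Omega$.

Tartar's theorem thus gives $\mathcal Q_y:M(x)\ge0$ for $\nu$-almost every $x$, for each fixed $y\in\overline\Omega$. Taking a countable dense set of $y$ and using continuity, we may put $y=x$. Hence the sum of the limits (3.3) equals $\frac12\int\mathcal Q_x:M\,d\nu\ge0$. ∎

## 4. When can currents and fields be separated?

To construct a screen it is enough to construct currents and fields with disjoint supports, and then to put metal wherever there is current. In this section we approximate families $c=(j_1,\dots,j_N;e_1,\dots,e_N)$ in the real Hilbert space $\mathcal X:=\widetilde X(\Omega)^N\times Y^N$ by families of this kind.

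### 4.1. Circuits

Fix a smooth non-decreasing function $\sigma$ with $\sigma(t)=0$ for $t\le-\frac12$ and $\sigma(-t)=1-\sigma(t)$. Put
$$\Psi(x):=\sigma(x_2/|x|),\qquad\Phi(x):=\sigma(x_1/|x|).$$
The gradients of $\Psi$ and $\Phi$ lie in $L^s_{\rm loc}$ for $s<2$. They are supported in the cones $|x_2|\le|x|/2$ and $|x_1|\le|x|/2$, respectively, which meet only at $0$.

**Definition 4.1.** A *circuit* is a compactly supported family $c$, with the $j_a$ supported in $\Omega$, together with a finite set of *nodes*, such that:

(i) away from the nodes the family is smooth, and no $\operatorname{supp}j_a$ meets any $\operatorname{supp}e_b$;

(ii) near each node $p$ there are $\alpha,\beta\in\mathbb R^N$ and a *frame* $R\in O(2)$ with
$$j_a=\alpha_a\nabla^\perp[\Psi(R(x-p))],\qquad e_b=\beta_b\nabla[\Phi(R(x-p))].$$

A circuit is *$q$-elementary* if at each node exactly one $\alpha_a$ and exactly one $\beta_b$ are non-zero, both equal to $q>0$. The node then has *type* $(a,b)$ and *sign* $\det R$.

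Circuits belong to $\mathcal X$, by (2.1) and (2.2). We shall use three operations.

*Pinching.* Suppose that a current and a field cross in $B_{3w}$, where they have potentials $\sigma(x_2/w)$ and $\sigma(x_1/w)$. Replace $w$ by $\tau(|x|)$, where $\tau$ is smooth, $0<\tau(r)\le r$, $\tau(r)=r$ for small $r$, and $\tau(r)=w$ for $r\ge2w$. The new gradients are supported, within $B_{3w}$, in the two cones above. The crossing has become a node, and nothing has changed outside $B_{2w}$.

*Surgery.* Take coordinates in which a node has $p=0$ and $R=\mathrm{Id}$. Let $(\widetilde\Psi,\widetilde\Phi)$ be $\mathbb R^N$-valued potentials which equal $(\alpha\Psi,\beta\Phi)$ outside a disc, and whose gradients satisfy (i) and (ii). Since $\Psi$ and $\Phi$ are homogeneous, we may insert $(\widetilde\Psi,\widetilde\Phi)(\cdot/r)$ at the node for small $r$. By (2.1) and (2.2), this changes the circuit by $O(r^{1/2})$ in $\mathcal X$.

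*Moving and turning.* In the surgery, take $(\alpha\Psi,\beta\Phi)$ composed with a diffeomorphism which is the identity outside a disc, and which is a rigid motion near the preimage of $0$. At arbitrarily small cost we can thereby displace a node slightly in any direction, or replace its frame by any frame with the same determinant.

**Lemma 4.2.** *In a circuit, $j_a\cdot e_b=\sum_p\alpha_a\beta_b\det R\;\delta_p$, summed over the nodes.*

*Proof.* Take one node, with $p=0$ and $R=\mathrm{Id}$. Let $\widetilde\Psi,\widetilde\Phi$ be smooth and equal to $\Psi,\Phi$ outside $B_1$. Replacing the potentials by these functions of $x/r$ changes the family by $O(r^{1/2})$. The product near $0$ becomes $\alpha_a\beta_br^{-2}J(x/r)$, where $J=\det D(\widetilde\Phi,\widetilde\Psi)$ vanishes outside $B_1$. Further, $\int J=\oint_{\partial B_1}\Phi\,d\Psi=1$. Let $r\to0$ and use (2.4). A general frame multiplies the Jacobian by $\det R$. ∎

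**Lemma 4.3.** *The elementary circuits with no three nodes collinear are dense in $\mathcal X$.*

*Proof.* We first construct a periodic pattern. Let $w=1/20$, and let $s(t):=n+\sigma((t-n)/w)$ for $|t-n|\le\frac12$, $n\in\mathbb Z$. The currents $\nabla^\perp s(x_2)$ and $-\nabla^\perp s(x_1)$ meet the fields $\nabla s(x_1-\frac12)$ and $\nabla s(x_2-\frac12)$ only in crossings centred on $(\frac12,0)+\mathbb Z^2$ and $(0,\frac12)+\mathbb Z^2$. Pinch these crossings. We obtain periodic divergence-free currents $J^1,J^2$ and curl-free fields $E^1,E^2$ in $L^{3/2}_{\rm loc}$, which satisfy (i) and (ii). The means of $J^i$ and $E^i$ both equal the $i$th coordinate vector.

It suffices to approximate families with $j_a\in\mathscr D(\Omega)^2$ and $e_b\in\mathscr D(\mathbb R^2)^2$. For small rational $h$, set
$$j_a^h:=\sum_{i=1}^2\tilde j_{a,i}(x)J^i(x/h),\qquad e_b^h:=\sum_{i=1}^2\tilde e_{b,i}(x)E^i(x/h).$$
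Here $\tilde j_{a,i}$ and $\tilde e_{b,i}$ are the components of $j_a$ and $e_b$, modified in very small discs so as to equal rational constants near the nodes. This can be done with uniform error at most $h$, and with gradients bounded independently of $h$. The result is a circuit.

As $h\to0$, $j_a^h\rightharpoonup j_a$ in $L^{3/2}$. Also $\operatorname{div}j_a^h=\sum_i\nabla\tilde j_{a,i}\cdot J^i(\cdot/h)$ is bounded in $L^{3/2}$. On bounded sets $L^{3/2}$ embeds compactly in $H^{-1/2}$, so $j_a^h\to j_a$ in $X$. In the same way $e_b^h\to e_b$ in $Y$.

Fix $h$. All the vectors $\alpha,\beta$ lie in $q\mathbb Z^N$ for some $q>0$. At a given node write $\alpha=\sum_k\alpha^k$ and $\beta=\sum_l\beta^l$, where each summand has just one non-zero entry, equal to $\pm q$. The sums may be empty. Choose distinct $t_k\in(0,\frac14)$, a small $w>0$, and $\chi\in\mathscr D(B_2)$ with $\chi=1$ on $B_1$. Put
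$$\Psi_k:=\chi\,\sigma\!\left(\tfrac{x_2-t_k}{w}\right)+(1-\chi)\Psi,\qquad\Phi_l:=\chi\,\sigma\!\left(\tfrac{x_1-t_l}{w}\right)+(1-\chi)\Phi .$$
Outside $B_1$ the gradients remain in their respective cones. So the potentials $\sum\alpha^k\Psi_k$ and $\sum\beta^l\Phi_l$ have overlapping gradients only in separate crossings at the points $(t_l,t_k)$. Pinch these, and insert the result by surgery. Since $\sigma(-t)=1-\sigma(t)$, the signs $\pm$ can be absorbed by reflecting the frames.

Doing this at every node gives a $q$-elementary circuit. Finally, move each node in turn off the lines through pairs of other nodes. ∎

### 4.2. Removing the nodes

In this subsection $C$ depends only on $\Omega$ and on the fixed function $\sigma$.

**Lemma 4.4.** *Let $c$ be a $q$-elementary circuit with no three nodes collinear. Let $p,p'$ be nodes of the same type and opposite signs. Then there are $q$-elementary circuits $c_n\rightharpoonup c$, whose nodes are the remaining nodes of $c$ with unchanged types and signs, such that*
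$$\limsup\|c_n-c\|_{\mathcal X}^2\le Cq^2|p-p'|.$$
*A single node can be removed in the same sense, with the bound $Cq^2$.*

*Proof.* Let the type be $(a,b)$. By a rigid motion we take $p=0$ and $p'=(\ell,0)$. The segment $\Sigma=[p,p']$ lies in $\Omega$ and contains no other node. By a diagonal argument, we may begin with modifications that are arbitrarily small in norm.

*Step 1: turn the nodes.* Make the frame $R$ at $p$ satisfy $R(1,0)=-(1,1)/\sqrt2$. Let $\theta_0\in(0,2\pi)$ be the polar angle. Then $\Psi(Rx)=f_1(\theta_0)$ and $\Phi(Rx)=f_2(\theta_0)$, where $f_1,f_2\in\mathscr D(0,2\pi)$ and $f_1',f_2'$ have disjoint supports. Since the signs are opposite, we can make the frame at $p'$ equal to $R\operatorname{diag}(-1,1)$. The potentials there are $f_i(\theta_0(\ell-x_1,x_2))$. All members of the circuit now vanish near those points of $\Sigma\setminus\{p,p'\}$ which are close to $p$ or $p'$.

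*Step 2: clear the segment.* There are $\eta_n\in\mathscr D(-1/n,1/n)$, equal to $1$ near $0$, with $\eta_n\to0$ in $H^{1/2}(\mathbb R)$. Indeed, the dilates of a fixed cut-off tend weakly to zero, and one can take convex combinations.

Multiply the whole circuit by $1-\eta(x_1)\eta_n(x_2)$, where $\eta\in\mathscr D(0,\ell)$ equals $1$ except very near the endpoints. The circuit is smooth where it is altered, so the change tends to zero in $H^{1/2}$, and hence in $\mathcal X$ by (2.1). We may therefore assume that all members vanish near $\Sigma\setminus\{p,p'\}$.

*Step 3: remove the nodes.* Let $\zeta(x_1)\in[0,1]$ be smooth, equal to $1$ for $x_1\le\ell/3$ and to $0$ for $x_1\ge2\ell/3$, with $|\zeta'|\le C/\ell$. The function
$$\theta(x):=\zeta\,\theta_0(x)+(1-\zeta)\,\theta_0(\ell-x_1,x_2)$$
is smooth off $\Sigma$. It tends to $0$ on the upper side of $\Sigma$ and to $2\pi$ on the lower side. Let $\Sigma_w$ denote the $w$-neighbourhood of $\Sigma$. For small $w$, Steps 1 and 2 show that on $\Sigma_{3w}$
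$$j_a=q\nabla^\perp f_1(\theta),\qquad e_b=q\nabla f_2(\theta),\tag{4.1}$$
and that all other members vanish there.

Choose a smooth $\chi_w\in[0,1]$, equal to $0$ on $\Sigma_w$ and to $1$ off $\Sigma_{2w}$, with $|\nabla\chi_w|\le C/w$. Replace $\theta$ in (4.1) by the smooth real function $\chi_w\theta$. Since $f_1'$ and $f_2'$ have disjoint supports, so do the new current and field in $\Sigma_{3w}$. We obtain a circuit without the nodes $p$ and $p'$.

*Step 4: estimate the change.* The potentials change by $q\psi_w$, where $\psi_w=f_i(\chi_w\theta)-f_i(\theta)$. This function is supported in $\overline{\Sigma_{2w}}$. With $d$ the distance to $\{p,p'\}$, it satisfies $|\psi_w|\le1$ and $|\nabla\psi_w|\le C/w+C/d$. Use a cut-off at scale $w$ to write $\psi_w=\psi'+\psi''$, with $\psi'$ supported in $\{d\le2w\}$ and $\psi''$ in $\{d\ge w\}$. Then
$$\|\nabla\psi'\|_{L^{4/3}}\le Cw^{1/2},\qquad\|\psi''\|_{L^2}\le C(\ell w)^{1/2},\qquad\|\nabla\psi''\|_{L^2}\le C(\ell/w)^{1/2}.$$
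By (2.2), $\limsup_{w\to0}|\psi_w|_{1/2}^2\le C\ell$. Also $\psi_w\to0$ in $L^2$. With (2.1), this proves the first assertion.

For a single node $p$, choose $p'\in\Omega$ at distance $\ell=\operatorname{diam}(\Omega)/3$ from $p$, such that $[p,p']$ contains no other node. Turn $p$ as before, and clear the segment with $\eta=1$ also near $x_1=\ell$. Then (4.1) holds with both right-hand sides multiplied by $\zeta$. Replace $\theta$ by $\chi_w\theta$ as before. The change is $\zeta$ times the previous one, and multiplication by $\zeta$ is bounded on $X$ and $Y$. ∎

We can now prove the main result of this section.

**Theorem 4.5 (Separation).** *For every $c=(j_a;e_b)\in\mathcal X$ and $\epsilon>0$ there are $j_a'\in\mathscr D(\Omega)^2$ and $e_b'\in\mathscr D(\mathbb R^2)^2$, with $\operatorname{supp}j_a'\cap\operatorname{supp}e_b'=\emptyset$ for all $a,b$, such that*
$$\sum_a\|j_a'-j_a\|_X^2+\sum_b\|e_b'-e_b\|_Y^2\le C\sum_{a,b}\|j_a\cdot e_b\|_\flat+\epsilon .$$

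*Proof.* By Lemma 4.3 and (2.4), we may assume that $c$ is a $q$-elementary circuit with no three nodes collinear. By Lemma 4.2, $j_a\cdot e_b=q^2\mu_{ab}$, where $\mu_{ab}=\sum\pm\delta_p$ is the signed sum over the nodes of type $(a,b)$.

Give these nodes the metric $\min(|p-p'|,2)$. Adjoin a point $*$ at distance $1$ from each of them, and use copies of $*$ to equalise the numbers of positive and negative points. By Kantorovich duality and Birkhoff's theorem (cf. [4]), the least total length of a matching between positive and negative points equals $\max\int f\,d\mu_{ab}$, taken over $1$-Lipschitz $f$ with $f(*)=0$. Such an $f$ satisfies $|f|\le1$. Extending it to the plane, truncating and mollifying, we see that this maximum is at most $\|\mu_{ab}\|_\flat$.

Regard a matched pair at distance greater than $2$ as two single nodes. We obtain a partition of the nodes of type $(a,b)$ into oppositely signed pairs and single nodes, with
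$$\sum_{\rm pairs}|p-p'|+\#\{\text{single nodes}\}\le\|\mu_{ab}\|_\flat .$$
Remove the pairs and single nodes one after another by Lemma 4.4. At each stage the perturbations tend weakly to zero, so they are asymptotically orthogonal to the change already made. Thus the squared distance from $c$ increases by at most the bound in that lemma, plus an arbitrarily small amount. The final circuit has no nodes, and is the required family. ∎

## 5. Which responses are limits?

For use in §6 we allow complex frequencies in the first two results. Let $\kappa_1,\dots,\kappa_N\in\mathbb C_+$, and let $a\mapsto a^*$ be an involution of the indices with $\kappa_{a^*}=\overline{\kappa_a}$. An indexed family is *self-conjugate* if starring its indices conjugates it. For real frequencies we take $a^*=a$, so that self-conjugate means real.

For a unit vector $\omega$ and self-conjugate $I,U\in\mathscr D(\Omega)^N$, define
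$$T[\omega,I,U]_{ab}:=\kappa_bI_aI_b+\kappa_aU_aU_b-\omega\cdot\nabla(I_aU_b).\tag{5.1}$$
This is the power supplied to a family of transmission lines with direction $\omega$. Let $\mathcal C$ be the convex cone of finite sums of such matrices, and $\overline{\mathcal C}$ its closure in $\mathcal F^{N\times N}$. The next lemma shows that an element (5.1) can be cancelled by rapid oscillations.

**Lemma 5.1.** *Given $\omega,I,U$, there are self-conjugate $u_a^\lambda,v_a^\lambda\in\mathscr D(\Omega)^2$ such that, as $\lambda\to\infty$:*

(i) *$u_a^\lambda\to0$ in $H^{-1}$, and $v_a^\lambda+Z_{\kappa_a}u_a^\lambda\to0$ in $Y$;*

(ii) *in the flat norm, $u_a^\lambda\cdot v_b^\lambda\to-T[\omega,I,U]_{ab}$, while $u_a^\lambda\cdot w\to0$ and $w\cdot v_b^\lambda\to0$ for each fixed $w\in\mathscr D(\mathbb R^2)^2$.*

*Proof.* Rotate so that $\omega=(1,0)$, and write $\mathsf c=\cos\lambda x_2$ and $\mathsf s=\sin\lambda x_2$. Put
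$$u_a^\lambda:=2\big(\lambda^{1/2}I_a\mathsf c,\ \lambda^{-1/2}(\kappa_aU_a-\partial_1I_a)\mathsf s\big),\qquad v_a^\lambda:=\lambda^{-1/2}\big(\nabla(U_a\mathsf c)-\kappa_aI_a\mathsf c\,\omega\big).$$
Clearly $\|u_a^\lambda\|_{H^{-1}}=O(\lambda^{-1/2})$. Up to errors $O(\lambda^{-1/2})$ in $L^2$,
$$u_a^\lambda=2\lambda^{1/2}I_a\mathsf c\,\omega,\qquad\operatorname{div}u_a^\lambda=2\lambda^{1/2}\kappa_aU_a\mathsf c .$$

For $\varphi\in\mathscr D(\mathbb R^2)$ we have $G_\kappa(2\lambda^{1/2}\varphi\mathsf c)-\lambda^{-1/2}\varphi\mathsf c\to0$ in $H^{1/2}$. Indeed, with $\xi'=\xi\pm(0,\lambda)$,
$$\int\frac{\langle\xi'\rangle}{\lambda}\Big|\frac{\lambda}{\rho_\kappa(\xi')}-1\Big|^2|\hat\varphi(\xi)|^2\,d\xi\to0$$
by dominated convergence, since $\langle\xi'\rangle/\lambda$ and its reciprocal are $O(\langle\xi\rangle)$. Together with (2.1) and the definition of $Z_\kappa$, this proves (i).

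By (2.3), $\|\varphi e^{\pm i\lambda x_2}\|_\flat=O(1/\lambda)$ for $\varphi\in\mathscr D(\Omega)$. So the products with $w$ have flat norm $O(\lambda^{-1/2})$. Finally,
$$u_a^\lambda\cdot v_b^\lambda=2\mathsf c^2I_a(\partial_1U_b-\kappa_bI_b)-2\mathsf s^2(\kappa_aU_a-\partial_1I_a)U_b+O(1/\lambda).$$
In the flat norm $2\mathsf c^2$ and $2\mathsf s^2$ may be replaced by $1$, and this gives (ii). ∎

**Proposition 5.2.** *Let $j_a\in\widetilde X(\Omega)$ and $e_a\in Y$ be self-conjugate, and put $g_a:=e_a+Z_{\kappa_a}j_a$. If $(j_a\cdot e_b)\in\overline{\mathcal C}$, then there are polygonal screens $\Gamma_n$ with $A_{\Gamma_n}(\kappa_a)g_a\rightharpoonup j_a$ for all $a$.*

*Proof.* Let $0<\epsilon<1$. By density and (2.4), there are $T\in\mathcal C$ and self-conjugate $j_a'\in\mathscr D(\Omega)^2$, $e_a'\in\mathscr D(\mathbb R^2)^2$ such that
$$\|j_a'-j_a\|_{H^{-1}}<\epsilon,\qquad\|e_a'+Z_{\kappa_a}j_a'-g_a\|_Y<\epsilon,\qquad\|j_a'\cdot e_b'-T_{ab}\|_\flat<\epsilon .$$
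Take one summand of $T$, and add the corresponding $(u_a^\lambda,v_a^\lambda)$ to $(j_a',e_a')$. For large $\lambda$, Lemma 5.1 shows that the three inequalities persist with this summand deleted from $T$. After finitely many such steps they hold with $T=0$.

Apply Theorem 4.5 to the real and imaginary parts of the $j_a'$ and $e_a'$. By self-conjugacy, their products are linear combinations of the $j_a'\cdot e_b'$. We obtain smooth currents $j_a''$ and fields $e_b''$, with disjoint supports, within $O(\epsilon^{1/2})$ of $j_a'$ and $e_b'$.

Choose a polygonal screen $\Gamma$ which contains every $\operatorname{supp}j_a''$ and meets no $\operatorname{supp}e_b''$. By (2.5),
$$j_a''=A_\Gamma(\kappa_a)(e_a''+Z_{\kappa_a}j_a'').$$
The data here are within $O(\epsilon^{1/2})$ of $g_a$ in $Y$. So (2.6) gives $\|A_\Gamma(\kappa_a)g_a-j_a\|_{H^{-1}}=O(\epsilon^{1/2})$. Let $\epsilon\to0$. The currents $A_\Gamma(\kappa_a)g_a$ are bounded in $X$, and therefore converge weakly to $j_a$. ∎

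**Lemma 5.3.** *Let the $\kappa_a$ be positive. If $P\in\mathcal F^{N\times N}$ satisfies $\sum P_{ab}(F_{ab})\ge0$ for every admissible $F$, then $P\in\overline{\mathcal C}$.*

*Proof.* Otherwise, by the Hahn–Banach theorem, there is a continuous linear functional $\mathcal L$ with $\mathcal L\ge0$ on $\mathcal C$ and $\mathcal L(P)<0$.

For $x\in\Omega$ we have $\delta_x\in\mathcal F$, with $\|\delta_x\|_\flat\le1$ and $\|\delta_x-\delta_y\|_\flat\le|x-y|$. Let $F_{ab}(x)$ be the value of $\mathcal L$ on the matrix whose only non-zero entry is $\delta_x$, in position $(a,b)$. Then $F$ is bounded and Lipschitz. Passing to the limit in Riemann sums gives $\mathcal L(\varphi)=\sum\int F_{ab}\varphi_{ab}$ for $\varphi\in\mathscr D(\Omega)^{N\times N}$.

For constant $I,U$ and $\zeta\in\mathscr D(\Omega)$,
$$0\le\mathcal L(T[\omega,\zeta I,\zeta U])=\int\zeta^2\,Q_F(x;\omega,I,U)\,dx .$$
Hence, for almost every $x\in\Omega$, (3.1) holds for all $I,U$ and $|\omega|\le1$.

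Extend $F$ to a compactly supported Lipschitz function, and translate so that $B_r\subset\Omega$. For $\frac12<t<1$ put $F^t(x):=(F*\chi_t)(tx)$, where $\chi_t\in\mathscr D(B_{(1-t)r})$ is a non-negative mollifier. By convexity, $Q_{F^t}(x;\omega,I,U)$ is an average of values $Q_F(y;t\omega,I,U)$ with $y\in\Omega$, whenever $x\in\overline\Omega$. So $F^t$ is admissible.

The $F^t$ are bounded in $W^{1,\infty}$ and tend uniformly to $F$ as $t\to1$. By the density of $\mathscr D(\Omega)$ in $\mathcal F$, $\sum P_{ab}(F^t_{ab})\to\mathcal L(P)<0$. This is a contradiction. ∎

We are now in a position to prove the main theorems.

**Theorem 5.4.** *Let $\kappa_a>0$, $j_a\in\widetilde X(\Omega)$ and $e_a\in Y$ for $1\le a\le N$, and put $g_a:=e_a+Z_{\kappa_a}j_a$. The following are equivalent:*

(a) *there are polygonal screens $\Gamma_n$ with $A_{\Gamma_n}(\kappa_a)g_a\rightharpoonup j_a$ for all $a$;*

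(b) *there are local subspaces $V_n$ with $A_{V_n}(\kappa_a)g_a\rightharpoonup j_a$ for all $a$;*

(c) *the power inequalities (3.2) hold;*

(d) *$(j_a\cdot e_b)\in\overline{\mathcal C}$.*

*Proof.* That (a) implies (b) is clear. The implications (b)⇒(c), (c)⇒(d) and (d)⇒(a) are Proposition 3.4, Lemma 5.3 and Proposition 5.2. ∎

**Theorem 5.5 (Closure).** *A response is a limiting geometry response if and only if every finite family of its states satisfies the power inequalities (3.2). Moreover, for any sequence of local subspaces $V_n$, in particular for any sequence of open or compact screens in $\Omega$, a subsequence of $(A_{V_n})$ converges to a limiting geometry response.*

*Proof.* Necessity is Proposition 3.4. Conversely, let $A$ satisfy the inequalities, and let $\mathcal S$ be a countable dense subset of $(0,\infty)\times Y$. By Theorem 5.4 and a diagonal argument, there are polygonal screens whose responses converge weakly to $A$ on $\mathcal S$. By Lemma 3.2 they converge everywhere, to a response $\widetilde A$ determined by $A|_{\mathcal S}$.

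Adding any one pair $(\kappa,g)$ to $\mathcal S$ and repeating the argument gives the same $\widetilde A$. Hence $\widetilde A(\kappa)g=A(\kappa)g$. The last assertion follows from Lemma 3.2, Proposition 3.4 and what has just been proved. ∎

No linearity, continuity, analyticity or reciprocity was assumed of $A$. All of these are consequences of (3.2).

## 6. What can a small screen do at real frequencies?

Let $\mathcal H:=L^2(B_1;\mathbb C^2)$, with inner product $(\cdot,\cdot)$ and bilinear form $[v,v']:=\int v(\eta)\cdot v'(-\eta)\,d\eta$. We call $v$ *real* if $v(-\eta)=\overline{v(\eta)}$, and an operator $S$ *reciprocal* if $[Sv,v']=[v,Sv']$. Define
$$W(\eta):=\Big(\frac{\mathrm{Id}-\eta\otimes\eta}{2\sqrt{1-|\eta|^2}}\Big)^{1/2},\qquad\mathcal R_kj(\eta):=kW(\eta)\hat j(k\eta),\qquad\mathcal I_kv(x):=\frac k{2\pi}\int_{B_1}W(\eta)v(\eta)e^{ik\eta\cdot x}\,d\eta .$$
We multiply $\mathcal I_kv$ by a fixed real cut-off equal to $1$ near $\overline\Omega$. Then $\mathcal R_k:\widetilde X(\Omega)\to\mathcal H$ and $\mathcal I_k:\mathcal H\to Y$ are entire in $k$, and $\langle j,\mathcal I_kv\rangle=[\mathcal R_kj,v]$. Here $\mathcal R_kj$ is the far field of $j$, and $\mathcal I_kv$ is the trace of a superposition of plane waves.

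As a bilinear form on $\widetilde X(\Omega)$, $Z_\kappa$ is analytic for all $\kappa\ne0$, since the kernel of $G_\kappa$ is entire in $\kappa$. For $k>0$ the formula for its symbol gives
$$\operatorname{Re}\langle\bar j,Z_{-ik}j\rangle=\|\mathcal R_kj\|^2,\qquad\langle\bar j,\mathcal I_kv\rangle=(v,\mathcal R_kj).\tag{6.1}$$

We use the theorem of Buffa and Christiansen [5] that, for a Lipschitz screen $\Gamma$ and $k>0$, $Z_{-ik}$ is an isomorphism from $\widetilde X(\Gamma)$ onto its dual. (The components of a polygonal screen interact through compact operators, and injectivity follows from (6.1), since $\hat j$ is entire.) The *scattering matrix* of a polygonal screen is
$$S_\Gamma(k):=\mathrm{Id}-2\mathcal R_kA_\Gamma(-ik)\mathcal I_k .$$
It describes the waves whose tangential electric field is even in $x_3$; the odd waves are unaffected by a flat screen. It is analytic for $\operatorname{Im}k>0$ and continuous up to the positive real axis. For $k>0$ it is reciprocal, and isometric by (6.1), hence unitary. By scaling, $S_{t\Gamma}(k)=S_\Gamma(tk)$ for $t>0$.

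**Theorem 6.1.** *Let $k_1,\dots,k_m>0$ be distinct, and let $S_1,\dots,S_m$ be any unitary reciprocal operators on $\mathcal H$. Then there are polygonal screens $\Gamma_\nu\subset\Omega$ such that $S_{\Gamma_\nu}(k_i)\to S_i$ strongly for $i=1,\dots,m$.*

*Proof.* A translation conjugates scattering matrices by a unitary operator preserving $[\cdot,\cdot]$. So we may assume that $2Q\subset\Omega$, where $Q=(-r,r)^2$.

*Step 1: the data.* Fix $i$, and write $k=k_i$ and $S=S_i$. If $v$ is orthogonal to $\mathcal R_k\mathscr D(Q)^2$, then $\mathcal I_kv=0$ on $Q$, and so $v=0$ by analyticity. Gram–Schmidt orthogonalisation therefore gives an orthonormal basis of $\mathcal H$ consisting of real vectors $v_b=\mathcal R_kw_b$, with $w_b\in\mathscr D(Q)^2$ real.

Fix $n_0\in\mathbb N$ and $0<\gamma<\frac13$. Let $\Pi$ be the orthogonal projection onto the span of $v_1,\dots,v_n$. Choose $n\ge n_0$ so large that $\|\Pi Sv_b\|^2\ge1-\gamma$ for $b\le n_0$ and every $i$. The $n\times n$ matrices
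$$\Sigma_{cb}:=(1-\gamma)[Sv_b,v_c],\qquad B:=\tfrac12(\mathrm{Id}-\Sigma)$$
are symmetric, and $\|\Sigma\|\le1-\gamma$.

For small $\epsilon>0$ put $\kappa:=k(\epsilon-i)$ and $g_b:=\mathcal I_{(1+i\epsilon)k}v_b$. Since $\langle w_c,g_b\rangle\to\delta_{cb}$ as $\epsilon\to0$, there are $w_c^\epsilon\to w_c$ in the span of $w_1,\dots,w_n$ with $\langle w_c^\epsilon,g_b\rangle=\delta_{cb}$. Set
$$j_b:=\sum_cB_{cb}w_c^\epsilon,\qquad e_b:=g_b-Z_\kappa j_b .$$
These are smooth, and bounded on $Q$ uniformly in $\epsilon$. The matrix $\langle j_b,e_c\rangle=B_{cb}-\langle j_b,Z_\kappa j_c\rangle$ is symmetric. For $z\in\mathbb C^n$, (6.1) gives
$$\lim_{\epsilon\to0}\operatorname{Re}\Big\langle\overline{\textstyle\sum z_bj_b},\ \textstyle\sum z_be_b\Big\rangle=\operatorname{Re}(z\cdot\overline{Bz})-|Bz|^2=\tfrac14(|z|^2-|\Sigma z|^2)\ge\tfrac\gamma4|z|^2.\tag{6.2}$$

*Step 2: the data are attainable.* Collect the triples $(\kappa,j_b,e_b)$ for all $i$, and their conjugates, into one self-conjugate family. Let $P_{ab}:=j_a\cdot e_b\in\mathscr D(Q)$, and let $p_{ab}$ be its mean over $Q$. Define
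$$M_{ab}^\pm:=\frac{p_{ab}+p_{ba}}{2(\kappa_a+\kappa_b)}\pm\frac{p_{ab}-p_{ba}}{2(\kappa_b-\kappa_a)},$$
omitting the second term if $\kappa_a=\kappa_b$, in which case $p_{ab}=p_{ba}$. These matrices are symmetric and self-conjugate, and $\kappa_bM^+_{ab}+\kappa_aM^-_{ab}=p_{ab}$.

The only small denominators are $\kappa_a+\kappa_b=2\epsilon k_i$, which occur when $\kappa_a=\overline{\kappa_b}$. So (6.2) shows that, for some $c_1,c_2>0$ independent of $\epsilon$,
$$z\cdot M^\pm z\ge(c_1/\epsilon-c_2)|z|^2\quad\text{for self-conjugate }z.$$

Let $\widetilde P(x_2)$ be the mean of $P$ over $x_1\in(-r,r)$, and put
$$D^1:=-\int_{-r}^{x_1}(P-\widetilde P),\qquad D^2:=-\int_{-r}^{x_2}(\widetilde P-p).$$
These are smooth on $\overline Q$ and bounded uniformly in $\epsilon$, and $P=1_Qp-\operatorname{div}(1_QD)$ in $\mathbb R^2$. For small $\epsilon$ and $l=1,2$, the real quadratic form
$$\tfrac12z\cdot M^+z+2z\cdot D^l(x)y+\tfrac12y\cdot M^-y$$
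on self-conjugate pairs $(z,y)$ is positive definite throughout $\overline Q$. It is therefore a finite sum of squares $(I(x)\cdot z+U(x)\cdot y)^2$, with $I,U$ smooth and self-conjugate.

Let $\zeta\in\mathscr D(Q)$. Sum $T[\omega_l,\zeta I,\zeta U]$ over these squares and over $l$, where $\omega_l$ is the $l$th coordinate vector. The result is $\zeta^2p-\operatorname{div}(\zeta^2D)$, which thus lies in $\mathcal C$. Letting $\zeta$ increase to $1_Q$ and using (2.3), we get $P\in\overline{\mathcal C}$.

By Proposition 5.2, applied in $Q$, there is a sequence of polygonal screens $\Gamma\subset Q$ along which, for every $i$ and all $b,c\le n$,
$$[S_\Gamma((1+i\epsilon)k_i)v_b,v_c]\to\delta_{cb}-2\langle j_b,g_c\rangle=\Sigma_{cb}.\tag{6.3}$$

*Step 3: return to the real axis.* On the half-disc $|t-1|\le\frac12$, $\operatorname{Im}t\ge0$, let $f_\Gamma(t)$ be the average of the $mn_0$ analytic functions
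$$(S_\Gamma(tk_i)v_b,\ \Pi S_iv_b),\qquad i\le m,\ b\le n_0,$$
where $v_b$ and $\Pi$ depend on $i$. Put $h_\Gamma(t):=(1-4(t-1)^2)^3f_\Gamma(t)$.

On the semicircle, $|1-4(t-1)^2|=4\operatorname{Im}t$. So by (2.6), $|h_\Gamma|\le C_0\operatorname{Im}t$ there, with $C_0$ independent of $\Gamma$ and $\epsilon$. Take $\epsilon<\gamma/C_0$, small enough for Step 2. By (6.3), $f_\Gamma(1+i\epsilon)$ tends to a real limit which is at least $(1-\gamma)^2$. We can therefore choose $\Gamma$ with $\operatorname{Re}h_\Gamma(1+i\epsilon)>1-2\gamma$.

The harmonic function $\operatorname{Re}h_\Gamma-C_0\operatorname{Im}t$ is non-positive on the semicircle, and exceeds $1-3\gamma$ at $1+i\epsilon$. By the maximum principle, $\operatorname{Re}f_\Gamma(t)>1-3\gamma$ for some real $t\in[\frac12,\frac32]$. At this $t$ each term of the average has modulus at most $1$, so each has real part at least $1-3mn_0\gamma$. Hence the screen $t\Gamma\subset\Omega$ satisfies
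$$\|S_{t\Gamma}(k_i)v_b-S_iv_b\|\le(6mn_0\gamma)^{1/2}+\gamma^{1/2},\qquad i\le m,\ b\le n_0 .$$
Since $n_0$ and $\gamma$ are arbitrary and all the operators are unitary, the theorem follows. ∎

## 7. Fractal screens, impedance sheets and a speed limit

We begin with the electromagnetic version of the question in [11] about the physical meaning of subspace formulations.

**Theorem 7.1.** *Let $V\subset\widetilde X(\Omega)$ be a closed subspace. Then $A_V$ is a limiting geometry response if and only if $V$ is local. In that case the approximating currents converge in the norm of $X$.*

*Proof.* If $V$ is local, then $j_a\cdot e_b=0$ for any two states of $A_V$, and Theorem 5.5 applies.

Conversely, suppose that $A_V$ is the limit for screens $\Gamma_n$. Let $\kappa>0$, $j_n=A_{\Gamma_n}(\kappa)g$ and $j=A_V(\kappa)g$. Then
$$\langle j_n,Z_\kappa j_n\rangle=\langle j_n,g\rangle\to\langle j,g\rangle=\langle j,Z_\kappa j\rangle,$$
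so $j_n\to j$ in norm. Now let $j\in V$, and let $e\in Y$ annihilate $V$. Taking $g=Z_\kappa j$ gives currents $j_n\to j$ on $\Gamma_n$. Taking $g=e$ gives total fields $e_n\to e$ which annihilate $\widetilde X(\Gamma_n)$. For $f\in\mathscr D(\mathbb R^2)$ we have $\langle fj_n,e_n\rangle=0$, and so $\langle fj,e\rangle=0$. Hence $fj\in V$. ∎

In particular the theorem applies to $\widetilde X(\Gamma)$ for every open $\Gamma\subset\Omega$, and to $X_K$ for every compact $K\subset\Omega$, such as a Sierpinski triangle. It applies also to all intersections and closed sums of these spaces. By Theorem 5.5, fractal screens produce no limit that polygonal screens cannot produce.

**Example 7.2 (Local passive sheets).** Let $z(x,\kappa)$ be a symmetric $2\times2$ matrix, measurable in $x\in\Omega$. Suppose that it is *positive real* in $\kappa$: analytic in $\mathbb C_+$, real for $\kappa>0$, and with positive semidefinite real part. Suppose also that $z(\cdot,1)$ is bounded and uniformly positive definite. By Cauer's representation [21],
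$$z(x,\kappa)=\int_{[0,1]}\frac{\kappa}{1-t+t\kappa^2}\,dm_x(t),$$
where $m_x$ is a measure with values in the real positive semidefinite matrices. The sheet with impedance law $e=zj$ has the response defined by the coercive problem
$$j\in\mathcal W:=\widetilde X(\Omega)\cap L^2(\mathbb R^2)^2,\qquad\langle w,Z_\kappa j\rangle+\int_\Omega w\cdot z(x,\kappa)j=\langle w,g\rangle\quad(w\in\mathcal W).$$

*This is a limiting geometry response.* Indeed, $\langle F_{ab}j_a,e_b\rangle=\int F_{ab}\,j_a\cdot z(x,\kappa_b)j_b$. Decomposing into matrices of rank one, it suffices to show that
$$\sum_{a,b}F_{ab}(x)\,y_a\kappa_bd_b\ge0,\qquad d_b:=\frac{y_b}{1-t+t\kappa_b^2},$$
for $y\in\mathbb R^N$ and $t\in[0,1]$. This is (3.1) with $\omega=0$, $I_a=\sqrt{1-t}\,d_a$ and $U_a=\sqrt t\,\kappa_ad_a$. So Theorem 5.5 applies. The sheet may be inhomogeneous, anisotropic, dispersive and absorbing, although each approximating screen is lossless.

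Our last example is spatially dispersive. For constants $L,c>0$, consider the law
$$e=L\,(\kappa j-c^2\kappa^{-1}\nabla\operatorname{div}j)\quad\text{in }\Omega.\tag{7.1}$$
Its response is defined by seeking $j\in H_0(\operatorname{div},\Omega)$ such that
$$\langle w,Z_\kappa j\rangle+L\int_\Omega\big(\kappa\,w\cdot j+c^2\kappa^{-1}\operatorname{div}w\operatorname{div}j\big)=\langle w,g\rangle\qquad(w\in H_0(\operatorname{div},\Omega)).$$
In the time domain, (7.1) reads $L(\partial_tj-c\nabla U)=e$, $\partial_tU=c\operatorname{div}j$. The sheet is lossless and reciprocal, and carries compression waves of speed $c$. If $c\le1$, it transmits no signal faster than light. Kontorovich's averaged condition for a square wire mesh with bonded junctions [16] is the case $c^2=\frac12$. The following theorem shows that no flat pattern does better.

**Theorem 7.3.** *The response of the sheet (7.1) is a limiting geometry response if and only if $c\le1/\sqrt2$.*

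*Proof.* Given states $(\kappa_a,j_a,e_a)$, put $U_a:=c\,\kappa_a^{-1}\operatorname{div}j_a$. Let $J_l\in\mathbb R^N$ be the vector of $l$th components of the $j_a$. Testing with $w=F_{ab}j_a$ gives
$$\sum_{a,b}\langle F_{ab}j_a,e_b\rangle=L\int_\Omega\sum_{a,b}\Big(F_{ab}(\kappa_bj_a\cdot j_b+\kappa_aU_aU_b)+c\,(\nabla F_{ab}\cdot j_a)U_b\Big).\tag{7.2}$$
With $\omega_1,\omega_2$ the coordinate vectors, the integrand equals
$$Q_F(x;\omega_1,J_1,cU)+Q_F(x;\omega_2,J_2,cU)+(1-2c^2)\,Q_F(x;\omega_1,0,U).$$
If $2c^2\le1$, this is non-negative for admissible $F$, and Theorem 5.5 applies.

Now suppose that $c>1/\sqrt2$. Take $N=4$ and all $\kappa_a=\kappa$. Let $K_1,K_2$ be the real $4\times4$ matrices of left multiplication by the quaternions $\mathbf i$ and $\mathbf j$. They are antisymmetric, and $\omega\cdot K$ is orthogonal for every unit vector $\omega$. Let
$$F=\mathrm{Id}+2\kappa(x_1K_1+x_2K_2)\quad\text{near }\overline\Omega .$$
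Then $Q_F=\kappa|I+(\omega\cdot K)U|^2$, so $F$ is admissible.

Fix a non-zero $\zeta\in\mathscr D(\Omega)$ and a unit vector $y_0\in\mathbb R^4$. Define four currents by
$$J_l:=-\zeta K_ly,\qquad y(x):=\exp(\sqrt2\,\kappa x_1K_1/c)\,y_0 .$$
They are smooth and compactly supported in $\Omega$. Each is therefore the response to $g=e+Z_\kappa j$, with $e$ given by (7.1). Since $K_1^2=-\mathrm{Id}$, we have $U=\sqrt2\,\zeta y+O(1/\kappa)$. Hence (7.2) equals
$$L\kappa\int\Big(|J_1|^2+|J_2|^2+|U|^2+2c\sum_lJ_l\cdot K_lU\Big)=4L\kappa(1-\sqrt2\,c)\int\zeta^2+O(1).$$
This is negative for large $\kappa$, so (3.2) fails. ∎

Thus, for $1/\sqrt2<c\le1$, the sheet (7.1) is passive, reciprocal and relativistically causal, but it is not the limit of any sequence of flat perfectly conducting screens in $\Omega$, fractal or otherwise.
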